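\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}_0}

\begin{document}

\title{Edge Currents for Two-Edge Quantum Hall Systems:\\ A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron confined to a strip or to a finite cylinder, in a strong perpendicular magnetic field $B$, travels along the edges when its energy lies between two Landau levels. Hislop and Soccorsi proved that states favoring one edge carry a current of order $B^{1/2}$, and that this current survives small bounded perturbations. We give a short, self-contained proof of their theorem. It rests on an elementary inequality that bounds the $L^1$ norm of the confining potential times an eigenfunction in terms of the force exerted on the walls. No exponential decay estimates and no localization of the wave numbers are needed, and sharp and power function walls are treated together. The constants are explicit and uniform in the strength and exponent of the wall, and the energy interval need not be short.
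\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

In the one-electron description of the integer quantum Hall effect, the boundary of the sample produces states with energies in the gaps of the bulk spectrum, and these states transport charge along the boundary. The bulk is described by the Landau Hamiltonian
\[
H_L(B)=p_x^2+(p_y-Bx)^2,\qquad p_x=-i\partial_x,\quad p_y=-i\partial_y,\quad B>0,
\]
whose spectrum consists of the Landau levels $E_n(B)=(2n+1)B$, $n\geq0$. The boundary is described by a confining potential $V_0(x)$, and we set $H_0=H_L(B)+V_0$. The {\it edge current} of a state $\psi$ is $\langle\psi,V_y\psi\rangle$, where $V_y=p_y-Bx$.

When there are two edges, their currents have opposite signs and may cancel. Hislop and Soccorsi \cite{HS2} proved a lower bound of order $B^{1/2}$ on the net current of states that give more weight to one of the edges. The purpose of this paper is to prove their result in a simpler way.

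\subsection{Main Results}

We consider the following models.
\begin{enumerate}
\item The Strip. Here $H_0$ acts in $L^2(\R^2)$, and the electron is held near $|x|\leq L/2$ by one of two potentials.
\begin{enumerate}
\item Sharp Confining Potential:
\begin{equation}\label{sharp}
V_0(x)=\cV\,\chi_{\{|x|>L/2\}}(x).
\end{equation}
\item Power Function Confining Potential:
\begin{equation}\label{power}
V_0(x)=\cV\,(|x|-L/2)^p\,\chi_{\{|x|>L/2\}}(x),\qquad p>1.
\end{equation}
\end{enumerate}
\item The Cylinder. The potentials are the same, and $y$ runs over a circle of length $D>0$.
\end{enumerate}

For these models we prove the lower bound on the edge current and its stability under perturbations (Theorems \ref{thm-cur}, \ref{thm-per} and \ref{thm-cyl}). Together with Lemma \ref{lm-slope}, these give Lemma 2.2, Theorems 2.1, 2.2 and 4.1, and Propositions 4.1 and 4.2 of \cite{HS2}, in the numbering of the arXiv version. Our statements are somewhat stronger. The energy interval is any closed subinterval of a gap, the threshold on $B$ is explicit, and the constant for (\ref{power}) depends on neither $\cV$ nor $p$. We do not revisit the solvable parabolic channel or the spectral results in section 3 of \cite{HS2}.

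The Fourier transform in $y$ decomposes $H_0$ into the operators
\[
h_0(k)=p_x^2+(k-Bx)^2+V_0(x)\quad\mbox{on } L^2(\R).
\]
Their eigenvalues $\omega_j(k)$ are the {\it dispersion curves}. The difficulty lies in bounding $-\omega_j'(k)$ from below when $k\leq0$ and $\omega_j(k)$ is at distance at least $\delta B$ from the Landau levels.

To describe our argument, take $B=1$ and let $u$ be the corresponding real normalized eigenfunction. The forces that it exerts on the right and left walls are $J_\pm=\int_{\R_\pm}u^2\,|dV_0|$. The function $u'^2-((x-k)^2+V_0-\omega_j(k))u^2$ yields at once
\[
-\omega_j'(k)=(J_-+J_+)-2J_+,\qquad J_+\leq C/L .
\]
It therefore suffices to bound the total force $J_-+J_+$ from below, and for this we need not know where $u$ is located. We show that
\[
\delta^2\leq C\,\|V_0u\|_{L^1}^2\leq C'\,(J_-+J_+).
\]
The first inequality is Parseval's identity in the Hermite basis. The second follows from the convexity of $|u|$ inside the walls and one integration by parts.

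\subsection{Related Papers}

The expression of the edge current as a force on the wall goes back to the work on one-edge geometries of Macris, Martin and Pul\'e \cite{MMP}, Fr\"ohlich, Graf and Walcher \cite{FGW}, and De Bi\`evre and Pul\'e \cite{DBP}. An eigenfunction $u$ is recovered from $V_0u$ through the bulk resolvent in \cite{FGW}, and it is expanded in Hermite functions in \cite[Lemma 2.2]{HS1}. Step 1 of section \ref{sub-total} combines these two ideas. The function $u'^2-qu^2$ is a classical tool for the equation $u''=qu$, and our bound on $J_+$ is a simple form of the localized virial estimate \cite[Lemma 2.4]{HS2}. The passage from the dispersion curves to the current, and the perturbation argument, follow \cite{DBP,HS1,HS2}. They are short, and we include them for completeness. For the Dirichlet strip at fixed $B$, see also \cite{BRS}.

The simplification lies in the estimate on $\omega_j'$. In \cite{HS2} it takes sections 2.4--2.6 and Appendix 2, together with Lemma 2.2 and Propositions 8.1--8.3 of \cite{HS1}. There, the relevant wave numbers are first located using quasimodes and the min-max principle. Pointwise exponential bounds on the eigenfunctions then control the overlap integrals with Hermite functions, separately for each potential. All of this is replaced here by Lemmas \ref{lm-right} and \ref{lm-total}. The new ingredient is inequality (\ref{wall}), for which we know of no earlier source.

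In \cite{DBP,HS2} the dispersion curves are separated by a compactness argument, which forces the energy interval to be short. We use instead the known fact that the Wronskian of two consecutive eigenfunctions has a fixed sign, see \cite{Adler}. Related comparisons with the level spacing of the harmonic oscillator appear in \cite[section 5]{AC} for the first gap, and in \cite[Theorem 1.7]{HKN} for a singular oscillator on an interval.

\subsection{Contents}

Section 2 treats the strip, with the main estimate proved in sections \ref{sub-right} and \ref{sub-total}. Section 3 treats the cylinder. Appendix 1 proves the separation of the dispersion curves, and Appendix 2 covers Dirichlet boundary conditions.

\section{Edge Currents in a Strip}

\subsection{Basic Properties of the Dispersion Curves}

Fix an integer $n\geq0$ and numbers $1<a<c<3$, and put
\[
\Delta_n=[(2n+a)B,(2n+c)B],\qquad \mu=2n+c,\qquad \delta=\min(a-1,3-c).
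\]
Note that $\mu>1>\delta$. We assume throughout that
\begin{equation}\label{hypV}
\cV\geq\tfrac43\,\mu B\ \mbox{ for (\ref{sharp})},\qquad
\cV\geq\tfrac23\,\mu B^{(p+2)/2}\ \mbox{ for (\ref{power})}.
\end{equation}
This is weaker than the assumption of \cite{HS2}, which has $2$ and $1$ in place of $\frac43$ and $\frac23$.

We use the following standard facts, see \cite[Chapter 2]{BS} and \cite[Chapter VII]{Kato}. The operator $h_0(k)$ has compact resolvent and simple eigenvalues $\omega_0(k)<\omega_1(k)<\cdots$, with real normalized eigenfunctions $\varphi_j(\cdot;k)$. The $\omega_j$ are analytic and obey the Feynman--Hellmann formula
\begin{equation}\label{FH}
\omega_j'(k)=2\int_\R(k-Bx)\,\varphi_j(x;k)^2\,dx .
\end{equation}
Since $V_0\geq0$, we have $\omega_j\geq E_j(B)$. Since the reflection $x\mapsto-x$ carries $h_0(k)$ to $h_0(-k)$, each $\omega_j$ is even.

Let $E_0(\cdot)$ be the spectral family of $H_0$. If $\psi=E_0(\Delta_n)\psi$, then the Fourier transform of $\psi$ in $y$ has the form
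\begin{equation}\label{expand}
\hat\psi(x,k)=\sum_{j=0}^n\beta_j(k)\varphi_j(x;k),\qquad
\|\psi\|^2=\sum_{j=0}^n\int_\R|\beta_j(k)|^2\,dk,
\end{equation}
where $\beta_j$ vanishes outside $\omega_j^{-1}(\Delta_n)$. The next lemma, proved in Appendix 1, shows that at most one term is present for each $k$.

\begin{lemma}\label{lm-sep}
The sets $\omega_j^{-1}(\Delta_n)$, $j\geq0$, are pairwise disjoint.
\end{lemma}

\subsection{The Lower Bound on the Edge Current}

The magnetic field will be considered large when
\begin{equation}\label{hypB}
L\,B^{1/2}\geq1728\,\mu^2/\delta^2 .
\end{equation}
We set $C_n=1/(1728(2n+3))$. No attempt is made to optimize the constants.

\begin{lemma}\label{lm-slope}
Assume (\ref{hypV}). If $k\leq0$ and $\omega_j(k)\in\Delta_n$, then
\begin{equation}\label{slope1}
-\omega_j'(k)\geq\frac{\delta^2}{108\,\mu}\,B^{1/2}-\frac{8\mu}{L}.
\end{equation}
If (\ref{hypB}) also holds, then
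\begin{equation}\label{slope2}
-\omega_j'(k)\geq2C_n(a-1)^2(3-c)^2B^{1/2}.
\end{equation}
\end{lemma}

The proof is given in the next two subsections. We first deduce the main theorem.

\begin{theorem}\label{thm-cur}
Assume (\ref{hypV}) and (\ref{hypB}). Let $\psi=E_0(\Delta_n)\psi$, and suppose that for some $\gamma>0$ its coefficients satisfy
\begin{equation}\label{asym}
|\beta_j(k)|^2\geq(1+\gamma^2)|\beta_j(-k)|^2,\qquad k<0,\quad j=0,\ldots,n.
\end{equation}
Then
\[
-\langle\psi,V_y\psi\rangle\geq\frac{\gamma^2}{2+\gamma^2}\,C_n(a-1)^2(3-c)^2B^{1/2}\|\psi\|^2 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lm-sep}, the expansion (\ref{expand}) produces no cross terms in the current. Using (\ref{FH}) and the oddness of $\omega_j'$, we get
\[
-\langle\psi,V_y\psi\rangle=\frac12\sum_{j=0}^n\int_{-\infty}^0
\left(|\beta_j(k)|^2-|\beta_j(-k)|^2\right)(-\omega_j'(k))\,dk .
\]
The integrand vanishes unless $\omega_j(k)\in\Delta_n$. Condition (\ref{asym}) is equivalent to
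\[
|\beta_j(k)|^2-|\beta_j(-k)|^2\geq\frac{\gamma^2}{2+\gamma^2}\left(|\beta_j(k)|^2+|\beta_j(-k)|^2\right),
\]
so the result follows from (\ref{slope2}) and (\ref{expand}).
\end{proof}

\subsection{The Force on the Right Wall}\label{sub-right}

We measure $x$ in units of $B^{-1/2}$, $k$ in units of $B^{1/2}$, and energies in units of $B$. Then $h_0(k)$ becomes
\[
h=-\frac{d^2}{dx^2}+(x-k)^2+V(x),\qquad V(x)=B^{-1}V_0(B^{-1/2}x),
\]
and the walls are at $\pm\ell$, where $\ell=LB^{1/2}/2$. By (\ref{hypV}), either
\begin{equation}\label{scaledV}
V=v\,\chi_{\{|x|>\ell\}}\ \mbox{ with } v\geq\tfrac43\mu,
\quad\mbox{or}\quad
V=v\,(|x|-\ell)_+^p\ \mbox{ with } v\geq\tfrac23\mu .
\end{equation}
The eigenvalues $\lambda_j(k)$ of $h$ satisfy $\omega_j(B^{1/2}k)=B\lambda_j(k)$, and therefore $\omega_j'(B^{1/2}k)=B^{1/2}\lambda_j'(k)$.

Fix $k\leq0$ and $j$ such that $\lambda=\lambda_j(k)\in[2n+a,\mu]$. Let $u$ be the real normalized eigenfunction. It is of class $C^1$, and
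\begin{equation}\label{ode}
u''=qu,\qquad q=(x-k)^2+V-\lambda,\qquad
\int_\R\left(u'^2+((x-k)^2+V)u^2\right)dx=\lambda .
\end{equation}
We define the forces on the two walls by the Stieltjes integrals
\[
J_\pm=\int_{\R_\pm}u^2\,|dV| .
\]
Thus $J_\pm=v\,u(\pm\ell)^2$ for the sharp potential, while $|dV|=|V'|\,dx$ for the power function.

\begin{lemma}\label{lm-right}
The forces $J_\pm$ are finite, $-\lambda_j'(k)=J_--J_+$, and $J_+\leq2\mu/\ell$.
\end{lemma}

\begin{proof}
By (\ref{ode}), the function $F=u'^2-qu^2$ is integrable and $dF=-u^2\,dq$. Since $k\leq0$, the function $q$ decreases on $(-\infty,k)$ and increases on $(0,\infty)$. Hence $F$ is monotone on these half-lines, and being integrable it tends to $0$ at $\pm\infty$. It follows that $J_\pm<\infty$ and, by (\ref{FH}),
\[
0=\int_\R u^2\,dq=2\int_\R(x-k)u^2\,dx+J_+-J_-=-\lambda_j'(k)+J_+-J_- .
\]
For $0<x<\ell$ we have $F(x)=\int_x^\infty u^2\,dq\geq J_+$. Since $-q\leq\lambda$, we conclude that
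\[
\ell J_+\leq\int_0^\ell F\,dx\leq\int_\R(u'^2+\lambda u^2)\,dx\leq2\mu . \qedhere
\]
\end{proof}

\subsection{The Total Force on the Walls}\label{sub-total}

Let $e_m$, $m\geq0$, be the orthonormal basis of Hermite functions centered at $k$, so that $he_m=(2m+1+V)e_m$. We use the classical bound \cite{Indritz}
\begin{equation}\label{hermite}
|e_m(x)|\leq\pi^{-1/4},\qquad x\in\R,\quad m\geq0 .
\end{equation}
(It only serves to simplify the constants. The elementary estimate $\|e_m\|_\infty^2\leq\|e_m\|\,\|e_m'\|\leq(2m+1)^{1/2}$ would also do.)

\begin{lemma}\label{lm-total}
We have $J_-+J_+\geq\delta^2/(108\,\mu)$.
\end{lemma}

\begin{proof}
{\bf Step 1: Parseval's Identity.}
From $\langle u,he_m\rangle=\lambda\langle u,e_m\rangle$ we get
\begin{equation}\label{coef}
(\lambda-2m-1)\langle u,e_m\rangle=\int_\R Vu\,e_m\,dx .
\end{equation}
For $m=n-i$ and for $m=n+1+i$, with $i\geq0$, we have $|\lambda-2m-1|\geq\delta+2i\geq\delta(2i+1)$. Hence (\ref{hermite}) gives
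\begin{equation}\label{parseval}
1=\sum_{m\geq0}\langle u,e_m\rangle^2
\leq\frac{\|Vu\|_{L^1}^2}{\pi^{1/2}\delta^2}\sum_{i\geq0}\frac{2}{(2i+1)^2}
=\frac{\pi^{3/2}}{4\delta^2}\|Vu\|_{L^1}^2
\leq\frac{3}{2\delta^2}\|Vu\|_{L^1}^2 .
\end{equation}

\medskip\noindent
{\bf Step 2: An Inequality Inside the Wall.}
Let $P=(V-\mu)_+$. We claim that
\begin{equation}\label{wall}
\left(\int_{\R_\pm}P\,|u|\,dx\right)^2\leq J_\pm .
\end{equation}
The sign of $k$ is not used in this step, so by reflection it is enough to treat $\R_+$.

Write $\{x>0:P(x)>0\}=(s,\infty)$. On this half-line $q\geq P>0$, so $(u^2)''=2u'^2+2qu^2\geq0$. Being convex and integrable there, $u^2$ decreases to $0$. In particular $u$ has no zero in $[s,\infty)$, since it would otherwise vanish on a half-line, and hence everywhere. We may thus assume that $u>0$ and $u'\leq0$ on $[s,\infty)$. For $x\geq s$ we then have
\[
\Phi(x):=\int_x^\infty Pu\,dt\leq\int_x^\infty u''\,dt\leq-u'(x).
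\]
Consequently,
\[
\Phi(s)^2=2\int_s^\infty Pu\,\Phi\,dx\leq\int_s^\infty P\,(-u^2)'\,dx
=\int_{[s,\infty)}u^2\,dP\leq J_+ .
\]
The last equality is Tonelli's theorem applied to $P(x)=\int_{[s,x]}dP$, and the last inequality holds because $0\leq dP\leq dV$ on $\R_+$. This proves (\ref{wall}).

\medskip\noindent
{\bf Step 3: Conclusion.}
Where $V\geq\frac43\mu$ we have $V\leq4P$, and (\ref{wall}) applies. There remain the sets
\[
S_\pm=\{x\in\R_\pm:0<V(x)<\tfrac43\mu\}.
\]
By (\ref{scaledV}), they are empty for the sharp potential. For the power function, $r=|x|-\ell$ satisfies $0<r<2^{1/p}<2$ on $S_\pm$, and $V^2/|V'|=rV/p\leq2\mu r$ there. The Cauchy--Schwarz inequality gives
\[
\left(\int_{S_\pm}V|u|\,dx\right)^2\leq J_\pm\int_0^2 2\mu r\,dr=4\mu J_\pm .
\]
For both potentials, therefore,
\[
\int_{\R_\pm}V|u|\,dx\leq(4+2\mu^{1/2})J_\pm^{1/2}\leq6(\mu J_\pm)^{1/2}.
\]
Thus $\|Vu\|_{L^1}^2\leq72\mu(J_-+J_+)$, and the lemma follows from (\ref{parseval}).
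\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-slope}]
By Lemmas \ref{lm-right} and \ref{lm-total},
\[
-\lambda_j'(k)=(J_-+J_+)-2J_+\geq\frac{\delta^2}{108\,\mu}-\frac{4\mu}{\ell}.
\]
Multiplying by $B^{1/2}$ gives (\ref{slope1}). Under (\ref{hypB}), the right side of (\ref{slope1}) is at least $\delta^2B^{1/2}/(216\mu)$. This implies (\ref{slope2}), because $\mu<2n+3$ and $2\delta\geq(a-1)(3-c)$.
\end{proof}

\subsection{Stability Under Perturbations}

We return to the original units. Let $V_1(x,y)$ be a bounded real potential, and let $E(\cdot)$ be the spectral family of $H=H_0+V_1$. Let
\[
\tilde\Delta_n=[(2n+\tilde a)B,(2n+\tilde c)B],\qquad 1<\tilde a<a<c<\tilde c<3,
\]
have the same midpoint $\mathcal{E}$ as $\Delta_n$. For $\gamma>0$, put
\[
v_1=\frac{\|V_1\|_\infty}{B},\qquad
\eta=\frac{c-a+2v_1}{\tilde c-\tilde a},\qquad
\kappa=\frac{\gamma^2}{2+\gamma^2}\,C_n(\tilde a-1)^2(3-\tilde c)^2 .
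\]

\begin{theorem}\label{thm-per}
Assume (\ref{hypV}) and (\ref{hypB}) for the interval $\tilde\Delta_n$. Let $\psi=E(\Delta_n)\psi$, and suppose that the coefficients of $\phi=E_0(\tilde\Delta_n)\psi$ satisfy (\ref{asym}). Then
\begin{equation}\label{per}
-\langle\psi,V_y\psi\rangle\geq
\left(\kappa-\kappa\eta^2-2\eta^{1/2}(2n+c+v_1)^{1/2}\right)B^{1/2}\|\psi\|^2 .
\end{equation}
In particular, if $c-a$ and $v_1$ are so small that $\eta\leq\kappa^2/(64(2n+3))$, then
\[
-\langle\psi,V_y\psi\rangle\geq\tfrac12\kappa B^{1/2}\|\psi\|^2 .
\]
\end{theorem}

\begin{proof}
Take $\|\psi\|=1$ and let $\xi=\psi-\phi$. By the spectral theorem,
\[
\tfrac12(\tilde c-\tilde a)B\,\|\xi\|\leq\|(H_0-\mathcal{E})\psi\|\leq\tfrac12(c-a)B+\|V_1\|_\infty ,
\]
that is, $\|\xi\|\leq\eta$. Since $V_y^2\leq H_0$ as quadratic forms,
\[
\|V_y\xi\|^2\leq\langle\xi,H_0\xi\rangle=\langle\xi,H_0\psi\rangle\leq\eta\,(2n+c+v_1)B .
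\]
Now write
\[
\langle\psi,V_y\psi\rangle=\langle\phi,V_y\phi\rangle+\langle\psi,V_y\xi\rangle+\langle V_y\xi,\phi\rangle .
\]
Each of the last two terms has modulus at most $\|V_y\xi\|$. Theorem \ref{thm-cur} for $\tilde\Delta_n$ gives $-\langle\phi,V_y\phi\rangle\geq\kappa B^{1/2}(1-\|\xi\|^2)$, and (\ref{per}) follows.

Under the smallness assumption we have $\eta\leq\frac12$, and hence $c+v_1\leq\tilde c<3$. Each of the two error terms in (\ref{per}) is then at most $\kappa/4$.
\end{proof}

Let us compare this with \cite[Theorem 2.2]{HS2}. The two error terms in (\ref{per}) add up to the function $F_n$ of that theorem. Its assumption on $\cV$ is made for $\Delta_n$, and it implies (\ref{hypV}) for $\tilde\Delta_n$ because $\tilde c<\min(3,2c-1)\leq\frac32c$. As printed, that theorem displays (\ref{asym}) only on $\omega_j^{-1}(\Delta_n)$ and does not repeat that $B$ is large. Its proof, however, applies the unperturbed bound to $\phi$ on $\tilde\Delta_n$, which requires large $B$ and condition (\ref{asym}) on all of $\omega_j^{-1}(\tilde\Delta_n)$. We have made both hypotheses explicit.

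\section{Edge Currents on a Cylinder}

Let $H_0$ and $H=H_0+V_1$ now act in $L^2(\R\times(\R/D\Z))$. Expanding in Fourier series in $y$, we see that the functions
\[
\Phi_{j,k}(x,y)=D^{-1/2}e^{iky}\varphi_j(x;k),\qquad j\geq0,\quad k\in(2\pi/D)\Z,
\]
form an orthonormal basis of eigenfunctions of $H_0$, with eigenvalues $\omega_j(k)$. We write $\beta_j(k)$ for the coefficients of a state in this basis. The cylinder results of \cite{HS2} are derived there from the estimate on $\omega_j'$ for the strip, and we state ours under the hypotheses of that estimate.

\begin{theorem}\label{thm-cyl}
Let $D>0$, and let $V_0$ be given by (\ref{sharp}) or (\ref{power}). If (\ref{hypV}) and (\ref{hypB}) hold, $k\leq0$, and $\omega_j(k)\in\Delta_n$, then
\[
-\langle\Phi_{j,k},V_y\Phi_{j,k}\rangle\geq C_n(a-1)^2(3-c)^2B^{1/2}.
\]
Moreover, Theorems \ref{thm-cur} and \ref{thm-per} hold on the cylinder, with the same hypotheses and constants.
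\end{theorem}

\begin{proof}
By (\ref{FH}), the current of $\Phi_{j,k}$ is $\frac12\omega_j'(k)$, so the first claim is (\ref{slope2}). Since $\omega_j'(0)=0$, that estimate also shows that $\omega_j(0)\notin\Delta_n$. Hence the mode $k=0$ is absent from any $\psi=E_0(\Delta_n)\psi$, and the other modes come in pairs $\pm k$. The proof of Theorem \ref{thm-cur} now applies with sums over $(2\pi/D)\Z$ in place of integrals. The proof of Theorem \ref{thm-per} uses only Theorem \ref{thm-cur}, the spectral theorem and $V_y^2\leq H_0$, so it is unchanged.
\end{proof}

\section{Appendix 1: Spacing of the Dispersion Curves}

We prove Lemma \ref{lm-sep}, in the units of section \ref{sub-right}. We use Sturm's oscillation theorem \cite[Chapter 2]{BS}: the eigenfunction belonging to $\lambda_j(k)$ has exactly $j$ zeros, all simple, and the zeros of consecutive eigenfunctions strictly interlace.

\begin{proof}[Proof of Lemma \ref{lm-sep}]
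If the lemma fails, then for some $k$, which we may take nonpositive, two consecutive eigenvalues $\lambda$ and $\lambda+\varepsilon$ of $h$ lie in $[2n+a,2n+c]$. We show that $\varepsilon\geq2$, which contradicts $c-a<2$.

Let $u$ and $w$ be the corresponding real normalized eigenfunctions, both positive near $+\infty$. Their Wronskian $W=uw'-u'w$ satisfies $W'=-\varepsilon uw$. Since $W$ and $W'$ are integrable, $W$ tends to $0$ at $\pm\infty$.

\medskip\noindent
{\bf Step 1: The Sign of $W$.}
Read from the right, the zeros of $uw$ belong alternately to $w$ and to $u$, starting with $w$. Hence $W=(uw)'>0$ at the zeros of $w$, and $W=-(uw)'>0$ at the zeros of $u$. So $W$ is positive at all its critical points and cannot have a negative minimum. Therefore $W\geq0$ and $\int W\,dx>0$.

\medskip\noindent
{\bf Step 2: An Identity.}
With $q$ as in (\ref{ode}), the integrable function $G=u'w'-(q-\varepsilon/2)uw$ satisfies
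\[
dG=\tfrac{\varepsilon}{2}W\,dx-2(x-k)uw\,dx-uw\,dV .
\]
This is a finite measure, by Lemma \ref{lm-right} and the Cauchy--Schwarz inequality, so $\int dG=0$. An integration by parts gives $\varepsilon\int(x-k)uw\,dx=\int W\,dx$. Thus
\begin{equation}\label{gap}
\left(\frac\varepsilon2-\frac2\varepsilon\right)\int_\R W\,dx=\int_\R uw\,dV .
\end{equation}

It remains to see that the right side is nonnegative. For the power function it equals $\varepsilon^{-1}\int V''W\,dx\geq0$, by Fubini's theorem and
\[
W(x)=\varepsilon\int_x^\infty uw\,dt=-\varepsilon\int_{-\infty}^x uw\,dt .
\]
For the sharp potential it equals $v\,((uw)(\ell)-(uw)(-\ell))$. The product $uw$ has an odd number of zeros, all simple, and by Step 2 of Lemma \ref{lm-total} they all lie in $(-\ell,\ell)$. Hence $(uw)(\ell)>0>(uw)(-\ell)$. In both cases (\ref{gap}) gives $\varepsilon\geq2$.
\end{proof}

\section{Appendix 2: Dirichlet Boundary Conditions}

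It is noted in \cite{HS2} that the estimates extend to Dirichlet conditions at $x=\pm L/2$ by letting $\cV\to\infty$. The argument above covers this case directly. We work on $(-\ell,\ell)$ with $V=0$, and set $J_\pm=u'(\pm\ell)^2=F(\pm\ell)$.

The equation $F'=-2(x-k)u^2$ gives $-\lambda_j'(k)=J_--J_+$, and also $F\geq J_+$ on $(0,\ell)$. This proves Lemma \ref{lm-right} as before.

Extend $u$ by zero. By Green's formula, the right side of (\ref{coef}) becomes $u'(-\ell)e_m(-\ell)-u'(\ell)e_m(\ell)$. Hence (\ref{parseval}) holds with $J_-^{1/2}+J_+^{1/2}$ in place of $\|Vu\|_{L^1}$. This gives $J_-+J_+\geq\delta^2/3$, which implies Lemma \ref{lm-total}.

In Appendix 1, take $u$ and $w$ positive just to the left of $\ell$. Then $W(\pm\ell)=0$, Step 1 is unchanged, and the right side of (\ref{gap}) becomes $(u'w')(\ell)-(u'w')(-\ell)$. This is positive, because $uw$ changes sign an odd number of times.

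Lemmas \ref{lm-sep} and \ref{lm-slope}, and with them all three theorems, therefore hold for Dirichlet conditions with the same constants.

\end{document}
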